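\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Range}{Range}

\begin{document}

\title{BDDC and FETI-DP algorithms for three-dimensional $H(\curl)$ problems
with arbitrary jumps in both coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
BDDC and FETI-DP algorithms are constructed for the edge element approximation of
$\curl(\alpha\curl u)+\beta u=f$ in three dimensions, where $\alpha$ and $\beta$ are constant
on each element of a coarse mesh and are otherwise arbitrary.
Earlier estimates for this problem either restrict the coefficients or leave the size of the
coarse problem uncontrolled.
Here the condition numbers are shown to be bounded independently of $\alpha$, $\beta$,
the mesh sizes, and the number of subdomains, with at most $68$ primal constraints per
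coarse element.
The constraints are selected from generalized eigenvalue problems formed with the parallel sum
of the subdomains around each coarse vertex.
Their number is estimated by means of a new partition of unity for edge elements, which is
stable for the $L^2$-norm and for the $\curl$ seminorm separately in every subdomain.
The same conclusion is obtained for an overlapping Schwarz method.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with domain decomposition preconditioners for the edge element
approximation of
\begin{equation}\label{model}
\begin{split}
\curl(\alpha\curl u)+\beta u&=f \quad\text{in }\Omega,\\
n\times u&=0\quad\text{on }\partial\Omega,
\end{split}
\end{equation}
where $\Omega\subset\mathbb{R}^3$ is a bounded Lipschitz polyhedron and the coefficients
$\alpha\ge0$ and $\beta>0$ are piecewise constant.
Such a problem is solved in each implicit time step of an eddy current computation, where
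$\alpha$ is the reciprocal of the permeability and $\beta$ is proportional to the conductivity.
The two coefficients jump independently, and often in opposite directions: from air to iron,
$\alpha$ drops while $\beta$ rises.
The BDDC and FETI-DP algorithms combine subdomain solves with a coarse problem, which has one
unknown for each primal constraint. One would like the condition number and the number of
constraints per subdomain to be insensitive to the coefficients. See \cite{TW} for background.

Let $H$ and $h$ denote the subdomain and mesh sizes.
For scalar diffusion, a fixed number of constraints per subdomain gives the bound
$C(1+\log(H/h))^2$, whatever the jumps between the subdomains \cite{TW}.
Bounds that are uniform in both coefficients are also known for $H(\curl)$ in two dimensions
\cite{Calvo} and for $H(\mathrm{div})$ in three dimensions \cite{OWZD}.
The three-dimensional problem \eqref{model} has been harder.
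A substructuring method was analyzed by Hu and Zou \cite{HuZou}.
Toselli \cite{Toselli} obtained polylogarithmic bounds for FETI-DP that allow jumps in one of
the two coefficients.
Dohrmann and Widlund \cite{DW} introduced deluxe scaling, weakened the assumptions, and reduced
the number of logarithmic factors to two, but their estimate is not uniform over all values of
the two coefficients.
The weighted Helmholtz decompositions of \cite{HSZ,Hu}, used among other things to analyze the
preconditioner of Hiptmair and Xu \cite{HX}, also need hypotheses on the distribution of the
coefficients.
To our knowledge, it has remained open whether a method with a bounded number of coarse unknowns
per subdomain can have even a polylogarithmic bound for all $\alpha$ and $\beta$.

Adaptive coarse spaces remove the hypotheses on the coefficients, but leave the size of the
coarse problem to be determined by the computation.
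Kim, Chung and Wang \cite{KCW} treat unknowns shared by more than two subdomains by comparing a
scaled energy with the parallel sum of the Schur complements of all those subdomains.
The eigenvectors above a tolerance $\lambda_{TOL}$ become primal constraints, and the
condition number is at most $C\lambda_{TOL}$ with a combinatorial constant $C$.
Related constructions are found in \cite{MS,KRR,CW,PD}.
For $H(\curl)$, adaptive BDDC methods were studied in \cite{Zampini}, and the overlapping method
of \cite{BDNT} uses a spectral coarse space together with local gradient fields.
We know of no estimate of the size of such coarse spaces that is uniform in $\alpha$, $\beta$
and $H/h$.

In this paper, we answer the question in the affirmative, and without logarithmic factors.
We apply the idea of \cite{KCW} to the subdomains around each coarse vertex.
If a subdomain contains at most $N_V$ coarse vertices, the condition numbers of the resulting
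BDDC and FETI-DP algorithms are at most $N_V^2\lambda_{TOL}$.
The main result is that there is a constant $C_0$, depending only on the regularity of the
meshes, such that any $\lambda_{TOL}\ge C_0$ produces at most $68$ constraints per coarse
tetrahedron. Nothing is assumed about the jumps, about $\beta H^2/\alpha$, or about the topology
of $\Omega$.

The new ingredient is the way a field is split into local pieces.
As in \cite{HT}, we write $u=\nabla p+z$ and cut off $p$ and $z$ separately.
If $p$ is obtained from a Helmholtz decomposition over several subdomains, then it mixes their
energies, and one has to choose between the weights $\alpha$ and $\beta$.
We instead define $p$ by averaged line integrals, in such a way that its values on a coarse face
or edge depend only on the trace of $u$ there. No weights are then needed.
This splitting is stable only on a subspace of fixed codimension, and the eigenvalue problems
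turn that codimension into a bound on the number of constraints.
Averaged line integrals are familiar from regularized Poincar\'e operators \cite{CM}, and our
angular weight near an edge is modeled on the face functions of \cite{DSW}.
The bubble transform \cite{FW} is another splitting of differential forms into local pieces;
it averages over several coarse elements, which is what we must avoid.

The price of the result is that our scaling matrices couple the faces and edges that meet at a
vertex. Their dimension is $O((H/h)^2)$, the same order as that of the face matrices in deluxe
scaling. We make no claim about the standard deluxe algorithm, and we report no numerical
experiments.

The rest of the paper is arranged as follows.
Section~\ref{sec:prelim} recalls the two algorithms and the parallel sum.
The partition of unity and the generalized eigenvalue problems are constructed in
Section~\ref{sec:constr}. The partition of unity is estimated in Section~\ref{sec:pou}, and the
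bounds for the condition numbers and the coarse problem are proved in Section~\ref{sec:cond}.

\section{BDDC and FETI-DP algorithms for edge elements}\label{sec:prelim}
Let $\mathcal{T}_H$ be a conforming tetrahedral mesh of $\Omega$ and $\mathcal{T}_h$ a
conforming tetrahedral refinement of it. Coarse elements, faces, edges and vertices are denoted
by $K$, $F$, $E$ and $V$, and fine elements and edges by $\tau$ and $e$. All these sets are closed.
We make the following assumptions.
\begin{itemize}
\item[(A1)] Both meshes are shape regular, and $\mathcal{T}_h$ is quasi-uniform in each $K$,
with mesh size $h_K$.
\item[(A2)] Each barycentric coordinate of $K$ varies by at most $1/64$ on each fine element
in $K$.
\item[(A3)] The coefficients have constant values $\alpha_K\ge0$ and $\beta_K>0$ on each $K$.
\end{itemize}
Assumption (A2) only excludes coarse elements that contain a bounded number of unknowns; see the
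end of Section~\ref{sec:cond}.
The nonoverlapping subdomains $\Omega_1,\dots,\Omega_N$ are unions of coarse elements, and each
$\overline\Omega_i$ contains at most $N_V$ coarse vertices.
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the constants in (A1), and
$A\simeq B$ if also $B\lesssim A$.

Let $\widehat X\subset H_0(\curl;\Omega)$ be the lowest order N\'ed\'elec space on
$\mathcal{T}_h$. The discrete problem is to find $u\in\widehat X$ with $a(u,v)=(f,v)$ for all
$v\in\widehat X$, where
\[
a(u,v)=\sum_K a_K(u,v),\qquad
a_K(u,v)=\int_K \alpha_K\curl u\cdot\curl v+\beta_K\,u\cdot v\,dx .
\]

\subsection{Notations and preliminary results}
Let $X_K$ be the edge element space on $K$ without boundary conditions.
A function $u\in X_K$ is determined by its line integrals $u(e)$ along the oriented fine edges
$e=[x,x']$. For a continuous piecewise linear $p$ we have $(\nabla p)(e)=p(x')-p(x)$.
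For $\tau\subset K$ and $h=h_K$, let $|u|_\tau=h^{-1}\max_{e\subset\tau}|u(e)|$ and
$|p|_\tau=\max_\tau|p|$. By scaling,
\begin{equation}\label{scaling}
\begin{gathered}
\|u\|_{L^2(\tau)}^2\simeq h^3|u|_\tau^2,\qquad \|p\|_{L^2(\tau)}^2\simeq h^3|p|_\tau^2,\\
\|u\|_{L^\infty(\tau)}+h\|\curl u\|_{L^\infty(\tau)}\lesssim|u|_\tau .
\end{gathered}
\end{equation}
Since $u$ is tangentially continuous, its integral along any segment in $K$ is well defined.
Cutting a planar polygon $P\subset K$ by the mesh and applying Stokes' theorem to the pieces
gives
\begin{equation}\label{stokes}
\Big|\oint_{\partial P}u\Big|\le\int_P|\curl u| .
\end{equation}
On boundaries between elements, $|u|$ and $|\curl u|$ stand for the largest of the values from
the adjacent elements.

A fine edge not contained in $\partial\Omega$ is an interface edge if it lies in two or more of
the sets $\overline\Omega_i$.
Let $W_i$ be the space of unknowns on the interface edges of $\Omega_i$, and let $S^{(i)}$ be the
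Schur complement of the subdomain stiffness matrix on $W_i$.
It is positive definite because $\beta>0$, and $\langle S^{(i)}w_i,w_i\rangle$ is the smallest
energy of an extension of $w_i$ to $\Omega_i$. We set
\[
W=\prod_i W_i,\qquad S=\operatorname{diag}(S^{(i)}),\qquad |w|_S^2=\langle Sw,w\rangle .
\]
The jump operator $B$ has one row for each pair $i<j$ and each interface edge
$e\subset\overline\Omega_i\cap\overline\Omega_j$,
\[
(Bw)_{ij}(e)=w_i(e)-w_j(e).
\]
The interface problem is posed in $\widehat W=\operatorname{Ker}(B)$, and its operator
$\widehat S$ is obtained by restricting the form $\langle S\cdot,\cdot\rangle$ to $\widehat W$.

The algorithms are specified by two choices: a matrix $U$, whose columns are the primal
constraints, and a linear scaling operator $B_D^T:\Range(B)\to W$ such that
\begin{equation}\label{jump}
BB_D^T\mu=\mu\qquad\text{for all }\mu\in\Range(B).
\end{equation}
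The partially coupled space is $\widetilde W=\{w\in W: U^TBw=0\}$, and the solution operator in
this space is
\[
\widetilde S^{-1}=S^{-1}-S^{-1}B^TU\,(U^TBS^{-1}B^TU)^+\,U^TBS^{-1},
\]
where ${}^+$ denotes the pseudoinverse. Its application requires subdomain solves and one coarse
solve. Let $P_D=B_D^TB$ and $E_D=I-P_D$. By \eqref{jump}, $P_D$ is a projection that maps
$\widetilde W$ into itself, and $E_D$ projects $\widetilde W$ onto $\widehat W$.
The BDDC preconditioner for $\widehat S$ is
\[
M_{BDDC}^{-1}=E_D\widetilde S^{-1}E_D^T .
\]
The FETI-DP operator is $F_{DP}=B\widetilde S^{-1}B^T$ on $\Lambda=B\widetilde W$.
Its preconditioner is the symmetric operator on $\Lambda$ defined by
$\langle M_{FETI}^{-1}\mu,\mu\rangle=|B_D^T\mu|_S^2$.

The next lemma is standard \cite{MDT,PD}. We include its proof since our constraints and scalings
are not of the usual form.

\begin{lemma}\label{lem:abstract}
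Suppose that $C_P\ge1$ and $|P_Dw|_S^2\le C_P|w|_S^2$ for all $w\in\widetilde W$.
Then the eigenvalues of $M_{BDDC}^{-1}\widehat S$ and of $M_{FETI}^{-1}F_{DP}$ lie in $[1,C_P]$.
\end{lemma}
\begin{proof}
In a Hilbert space, a projection other than $0$ and $I$ has the same norm as its complementary
projection \cite{Szyld}. Hence $|E_Dw|_S^2\le C_P|w|_S^2$ on $\widetilde W$.
For $g\in\widehat W$,
\[
\langle M_{BDDC}^{-1}g,g\rangle=\sup_{w\in\widetilde W}\frac{\langle g,E_Dw\rangle^2}{|w|_S^2},
\qquad
\langle\widehat S^{-1}g,g\rangle=\sup_{w\in\widehat W}\frac{\langle g,w\rangle^2}{|w|_S^2}.
\]
The first supremum is at least the second, since $E_D=I$ on $\widehat W$, and at most $C_P$ times
the second.

For $\mu\in\Lambda$, $\langle F_{DP}^{-1}\mu,\mu\rangle$ is the minimum of $|w|_S^2$ over all
$w\in\widetilde W$ with $Bw=\mu$. If $w$ is the minimizer, then $B_D^T\mu=P_Dw$ is also
admissible. Thus $|w|_S^2\le|B_D^T\mu|_S^2\le C_P|w|_S^2$, which means that
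$F_{DP}^{-1}\le M_{FETI}^{-1}\le C_PF_{DP}^{-1}$.
\end{proof}

\subsection{Parallel sum around a vertex}
For a coarse vertex $V$, which may lie on $\partial\Omega$, let
$I(V)=\{i:V\in\overline\Omega_i\}$.
Let $R_V$ select the rows of $B$ that belong to pairs $i,j\in I(V)$.
We write $B_V=R_VB$, denote by $B_V^{(i)}$ its block acting on $W_i$, and define
\begin{equation}\label{psum}
\widetilde S_V=\Big(\sum_{i\in I(V)}B_V^{(i)}(S^{(i)})^{-1}(B_V^{(i)})^T\Big)^+ .
\end{equation}
For two subdomains this is the parallel sum \cite{AD} of their Schur complements on the shared
unknowns. In general, $\widetilde S_V$ is positive definite on $\Range(B_V)$, and the method of
Lagrange multipliers gives, for $\mu\in\Range(B_V)$,
\begin{equation}\label{psum:min}
\langle\widetilde S_V\mu,\mu\rangle
=\min\Big\{\sum_{i\in I(V)}\langle S^{(i)}w_i,w_i\rangle:\ B_Vw=\mu\Big\}.
\end{equation}
The minimizer $(w_i)_{i\in I(V)}$ is unique and depends linearly on $\mu$.

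\section{Construction of the scalings and the coarse space}\label{sec:constr}
We first split the identity into operators $T_V$, one for each coarse vertex, which do not depend
on the coefficients. The coefficients enter afterwards, through energy minimization and the
eigenvalue problems.

\subsection{A partition of unity for edge elements}
Let $K$ have vertices $V_1,\dots,V_4$ and barycentric coordinates $b_1,\dots,b_4$, and let
$u\in X_K$. Fix an edge $E=V_1V_2$ and a face $F=V_1V_2V_3$ that contains it. We use the
coordinates
\[
\Phi(t,y_1,y_2)=(1-y_1-y_2)\big((1-t)V_1+tV_2\big)+y_1V_3+y_2V_4
\]
on $Q=\{0\le t\le1,\ y_1\ge0,\ y_2\ge0,\ y_1+y_2\le7/8\}$.
Thus $y_1=b_3$ and $y_2=b_4$, and $\Phi$ is a bi-Lipschitz map of $Q$ onto the convex set
$\{b_1+b_2\ge1/8\}$. The level sets of each coordinate are mapped into planes.
Therefore coordinate segments are mapped to straight segments, and coordinate rectangles to planar
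polygons.

Let $x=\Phi(t,y_1,y_2)$ with $y_1+y_2\le3/4$. For $0\le r\le1$ and $0\le s\le1/8$, let
$\gamma_{r,s}(x)$ be the image under $\Phi$ of the polygonal path
\begin{equation}\label{path}
(r,0,0)\to(r,s,0)\to(r,s,y_2)\to(r,y_1,y_2)\to(t,y_1,y_2),
\end{equation}
which stays in $Q$. We define the potential
\[
q_{E,F}(x)=8\int_0^1\int_0^{1/8}\Big(\int_{\gamma_{r,s}(x)}u\Big)\,ds\,dr .
\]
It is unchanged if $V_1$ and $V_2$ are interchanged. The contribution of the first segment in
\eqref{path} does not depend on $x$, and we denote it by $c_{E,F}(u)$.

If $x\in F$, the whole path lies in $F$. If $x\in E$, the third segment retraces the first, and
only the integral along $E$ remains. So on $E$, $q_{E,F}$ agrees with $q_{E,F'}$, where
$F'=V_1V_2V_4$ is the other face of $K$ that contains $E$. We blend the two potentials by
\begin{equation}\label{qE}
q_E=\omega\,q_{E,F}+(1-\omega)\,q_{E,F'},\qquad \omega=\frac{y_1}{y_1+y_2},
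\end{equation}
with $\omega=1/2$ on $E$. Then $q_E=q_{E,F}$ on $F$ and $q_E=q_{E,F'}$ on $F'$.

Next we combine the six edges of $K$. For $E=V_kV_l$ let
\[
m_E=b_kb_l\,(b_k+b_l-1/3)_+,\qquad \psi_E=m_E\Big/\sum_{E'\subset K}m_{E'} .
\]
The two largest barycentric coordinates have a sum of at least $1/2$, so the denominator vanishes
only at the vertices of $K$.
Let $p$ be the continuous piecewise linear function that is zero at the vertices of $K$ and has
the values
\begin{equation}\label{p}
p(x)=\sum_{E\subset K}\psi_E(x)\,q_E(x)
\end{equation}
at the other fine nodes. Terms with $\psi_E(x)=0$ are omitted, and the others are well defined.

Finally, for $V=V_k$ let
\[
\chi_V=\frac{(b_k-1/8)_+}{\sum_{l=1}^4(b_l-1/8)_+},
\]
and let $\chi_V=0$ on $K$ if $V\notin K$. The denominator is at least $1/2$. We define
$T_Vu\in X_K$ by its values on the fine edges $e=[x,x']$,
\begin{equation}\label{T}
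(T_Vu)(e)=\frac{\chi_V(x)+\chi_V(x')}{2}\,u(e)
+\frac{p(x)+p(x')}{2}\,\big(\chi_V(x')-\chi_V(x)\big).
\end{equation}
Let $\sigma(e)$ denote the smallest coarse edge, face or element that contains $e$.

\begin{lemma}\label{lem:alg}
The operators $T_V$ are linear and have the following properties.
\begin{itemize}
\item[(i)] $\sum_VT_Vu=u$.
\item[(ii)] $(T_Vu)(e)=0$ if $V\notin\sigma(e)$.
\item[(iii)] $(T_Vu)(e)$ depends only on the values $u(e')$ with $e'\subset\sigma(e)$, and it is
given by the same formula in every $K\supset\sigma(e)$.
\end{itemize}
\end{lemma}
\begin{proof}
Property (i) follows from $\sum_V\chi_V=1$. For (ii), note that $\chi_V$ vanishes on every coarse
simplex that does not contain $V$.

For (iii), let $x$ be a fine node in the relative interior of a coarse face $F$. Only the edges
$E\subset F$ contribute to \eqref{p}, and $q_E(x)=q_{E,F}(x)$ for these.
The weights and the paths are expressed by the barycentric coordinates of $F$, and the tangential
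trace of $u$ on $F$ is determined by the unknowns in $F$.
If $x$ is in the relative interior of a coarse edge $E$, then $p(x)$ is an average of integrals of
$u$ along $E$. At a coarse vertex, $p=0$. The values of $\chi_V$ on a face or an edge do not depend
on $K$ either, and (iii) follows from \eqref{T}.
\end{proof}

By (iii), $T_V$ preserves tangential continuity and the boundary condition, so it acts on
$\widehat X$ and on the restriction of $\widehat X$ to each subdomain.
If $e\subset\overline\Omega_i\cap\overline\Omega_j$, then
$\sigma(e)\subset\overline\Omega_i\cap\overline\Omega_j$.
Hence $T_V$ also acts on each $W_i$, and it commutes with the restriction to the interface.
The BDDC and FETI-DP algorithms use only this action, which involves paths in coarse faces and
edges.

\subsection{Generalized eigenvalue problem for a vertex}
By Lemma~\ref{lem:alg}, $(BT_Vw)_{ij}(e)$ is determined by the values of $w_i-w_j$ on $\sigma(e)$,
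and it vanishes unless $V\in\sigma(e)$, in which case $i,j\in I(V)$. So there is a linear map
$\Theta_V$ on $\Range(B_V)$ with
\begin{equation}\label{theta}
\Theta_VB_Vw=BT_Vw\qquad\text{for all }w\in W.
\end{equation}
Let $W_V^0$ be the space of all $w\in W$ with $w_i(e)=0$ whenever $V\notin\sigma(e)$.
Its elements vanish in the subdomains $i\notin I(V)$, and $T_VW\subset W_V^0$.
For $\mu\in\Range(B_V)$ we define
\begin{equation}\label{DV}
D_V\mu=\operatorname{argmin}\big\{|w|_S^2:\ w\in W_V^0,\ Bw=\Theta_V\mu\big\}.
\end{equation}
The admissible set is not empty, since it contains $T_Vv$ for any $v$ with $B_Vv=\mu$.
Deluxe scaling solves the same kind of minimization problem on a single face.
Our scaling operator is
\[
B_D^T=\sum_VD_VR_V .
\]
It satisfies \eqref{jump}, because $BB_D^TBw=\sum_VBT_Vw=Bw$.

As in \cite{KCW}, the energy of the scaled jump is now compared with the parallel sum.

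\medskip\noindent
{\bf Generalized eigenvalue problem for a vertex}
\begin{equation}\label{geig}
\langle SD_V\mu,D_V\nu\rangle=\lambda\,\langle\widetilde S_V\mu,\nu\rangle
\qquad\text{for all }\nu\in\Range(B_V).
\end{equation}
Let $\mu_1,\mu_2,\dots\in\Range(B_V)$ be $\widetilde S_V$-orthonormal eigenvectors with
eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. Given $\lambda_{TOL}\ge1$, we impose the primal
constraints
\begin{equation}\label{constraints}
\langle\widetilde S_V\mu_l,B_Vw\rangle=0\qquad\text{whenever }\lambda_l>\lambda_{TOL}.
\end{equation}
The columns of $U$ are thus the vectors $R_V^T\widetilde S_V\mu_l$.
Two of them are coupled in the coarse matrix only if their vertices belong to a common subdomain.

\begin{lemma}\label{lem:local}
For $w\in\widetilde W$ and every coarse vertex $V$,
\[
|D_VB_Vw|_S^2\le\lambda_{TOL}\sum_{i\in I(V)}\langle S^{(i)}w_i,w_i\rangle .
\]
\end{lemma}
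\begin{proof}
By \eqref{constraints}, $\mu=B_Vw$ is a combination of eigenvectors with
$\lambda_l\le\lambda_{TOL}$. Hence
$|D_V\mu|_S^2\le\lambda_{TOL}\langle\widetilde S_V\mu,\mu\rangle$, and $w$ is admissible in
\eqref{psum:min}.
\end{proof}

\section{Estimates of the partition of unity}\label{sec:pou}
In this section we show that $T_V$ is bounded in the $L^2(K)$-norm and in the $\curl$ seminorm on
a subspace of $X_K$ of codimension at most $17$.
Both bounds are invariant under dilations. We therefore assume that $K$ has diameter one, and
write $h=h_K$ and $\|\cdot\|=\|\cdot\|_{L^2(K)}$.

For $E=V_1V_2$, let $K_E=\{x\in K:b_1+b_2\ge3/10\}$, and let $\mathcal{T}_E$ be the set of fine
elements in $K$ that meet $K_E$. By (A2), on such an element
\begin{equation}\label{margin}
\max y_1+\max y_2\le\frac7{10}+\frac1{32}<\frac34 .
\end{equation}
So $q_{E,F}$ and $q_E$ are defined at its nodes. We use the same symbols for their piecewise
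linear interpolants, and on the elements of $\mathcal{T}_E$ we set
\[
z_{E,F}=u-\nabla q_{E,F},\qquad z_E=u-\nabla q_E .
\]

\subsection{Potentials for an edge}
For $v=u$ or $v=\curl u$, and $\zeta\in\mathbb{R}^3$, let
\[
v^*(\zeta)=\sup\{|v(\Phi(\zeta'))|:\ \zeta'\in Q,\ |\zeta'-\zeta|\le Lh\},
\]
with the value zero if the set is empty. The constant $L\lesssim1$ is chosen larger than the
constants in the $O(h)$ distances that occur below.
A given fine element influences $v^*$ only on a set of measure $O(h^3)$, so the inverse inequality
on each element gives
\begin{equation}\label{maximal}
\|v^*\|_{L^2(\mathbb{R}^3)}\lesssim\|v\| .
\end{equation}
For a function $g\ge0$ on the unit cube we put
\[
\mathcal{M}g(\zeta)=g(\zeta)+\int g(\xi_0,\zeta_1,\zeta_2)\,d\xi_0
+\iint g(\xi_0,\xi_1,\zeta_2)\,d\xi_0\,d\xi_1+\iiint g(\xi)\,d\xi,
\]
where $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ and each variable is integrated over $(0,1)$.
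By the Cauchy--Schwarz inequality, $\mathcal{M}$ has norm at most $4$ on $L^2((0,1)^3)$.

\begin{lemma}\label{lem:flag}
For all $u\in X_K$,
\[
\sum_{\tau\in\mathcal{T}_E}h^3|q_{E,F}-c_{E,F}(u)|_\tau^2\lesssim\|u\|^2,\qquad
\sum_{\tau\in\mathcal{T}_E}h^3|z_{E,F}|_\tau^2\lesssim\|\curl u\|^2 .
\]
\end{lemma}
\begin{proof}
Let $G=(\curl u)^*$. We will show that for $\tau\in\mathcal{T}_E$ and every
$\zeta\in\Phi^{-1}(\tau)$,
\begin{equation}\label{pointwise}
|q_{E,F}-c_{E,F}(u)|_\tau\lesssim\mathcal{M}u^*(\zeta),\qquad
|z_{E,F}|_\tau\lesssim\mathcal{M}G(\zeta).
\end{equation}
The sets $\Phi^{-1}(\tau)$ do not overlap and have measure $\simeq h^3$. So the lemma follows by
squaring \eqref{pointwise}, integrating in $\zeta$, summing over $\tau$, and using
\eqref{maximal}.

Let $x=\Phi(t,y_1,y_2)$ be a node of $\tau$. Its coordinates are within $O(h)$ of $\zeta$. The
integrals of $u$ over the second, third and fourth segments of \eqref{path} are therefore bounded
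by constant multiples of
\[
\int u^*(r,s,\xi_2)\,d\xi_2,\qquad \int u^*(r,\xi_1,\zeta_2)\,d\xi_1,\qquad
\int u^*(\xi_0,\zeta_1,\zeta_2)\,d\xi_0 .
\]
Averaging over $r$ and $s$ gives the first inequality in \eqref{pointwise}.

Now let $e=[x,x']$ be an edge of $\tau$. We join $x$ to $x'$ by three steps of length $O(h)$, each
of which changes one coordinate. By \eqref{margin}, the potential is defined at the intermediate
points. The three steps and $e$ form a closed polygon of diameter $O(h)$ in the convex set
$\Phi(Q)$. Applying \eqref{stokes} to two triangles, we see that replacing $u(e)$ by the integral
over the steps causes an error $O(h^2G(\zeta))$.

It remains to estimate, for one step from $\bar x$ to $\bar x'$, the quantity
\[
\int_{\bar x}^{\bar x'}u-\big(q_{E,F}(\bar x')-q_{E,F}(\bar x)\big).
\]
This is the average over $r$ and $s$ of the circulation of $u$ along $\gamma_{r,s}(\bar x)$, the
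step, and the reverse of $\gamma_{r,s}(\bar x')$. Write $\bar x=\Phi(t,y_1,y_2)$, and let
$[\cdot,\cdot]$ denote the interval between two numbers in either order.
\begin{itemize}
\item For a step in $t$, the circulation is zero.
\item For a step from $y_1$ to $y_1'$, the loop reduces to the boundary of the rectangle
$[r,t]\times[y_1,y_1']\times\{y_2\}$.
\item For a step from $y_2$ to $y_2'$, it reduces to the boundaries of the two rectangles
$[r,t]\times\{y_1\}\times[y_2,y_2']$ and $\{r\}\times[s,y_1]\times[y_2,y_2']$.
\end{itemize}
These rectangles lie in $Q$ and have width $O(h)$. By \eqref{stokes}, the circulation is at most
a constant times
\[
h\int G(\xi_0,\zeta_1,\zeta_2)\,d\xi_0+h\int G(r,\xi_1,\zeta_2)\,d\xi_1 .
\]
After averaging, we obtain $|z_{E,F}(e)|\lesssim h\,\mathcal{M}G(\zeta)$, which is the second
inequality in \eqref{pointwise}.
\end{proof}

The weight $\omega$ in \eqref{qE} is singular on $E$. Its gradient is of order $1/\rho$, where
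$\rho=y_1+y_2$, and this would normally cost a logarithm of $H/h$. No such factor appears here,
because the two potentials differ by only $O(\rho^{1/2})$.

\begin{lemma}\label{lem:edge}
For all $u\in X_K$,
\[
\sum_{\tau\in\mathcal{T}_E}h^3|z_E|_\tau^2\lesssim\|\curl u\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\delta=q_{E,F}-q_{E,F'}$, and let $x=\Phi(t,y_1,y_2)$ be a node of an element of
$\mathcal{T}_E$. The paths for $F'$ are obtained by interchanging the roles of the last two
coordinates. For equal parameters $r$ and $s$, the paths for $F$ and $F'$ have the same last
segment. Their other segments lie in the plane where the first coordinate equals $r$, and in that
plane they are
\[
(0,0)\to(s,0)\to(s,y_2)\to(y_1,y_2),\qquad (0,0)\to(0,s)\to(y_1,s)\to(y_1,y_2).
\]
The first path differs from $(0,0)\to(y_1,0)\to(y_1,y_2)$ by the boundary of
$[s,y_1]\times[0,y_2]$. The second differs from $(0,0)\to(0,y_2)\to(y_1,y_2)$ by the boundary of
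$[0,y_1]\times[s,y_2]$. These two new paths differ by the boundary of $[0,y_1]\times[0,y_2]$.
The three rectangles lie in $Q$ and in the set
\[
\Sigma=\{\xi\in[0,1]^3:\ \xi_1\le y_1\ \text{or}\ \xi_2\le y_2\},
\]
whose volume is at most $\rho(x)$. We apply \eqref{stokes} and average over $r$ and $s$. With
$G=(\curl u)^*$, the Cauchy--Schwarz inequality and \eqref{maximal} give
\begin{equation}\label{holder}
|\delta(x)|\lesssim\int_\Sigma G\,d\xi\lesssim\rho(x)^{1/2}\|\curl u\| .
\end{equation}

For an edge $e=[x,x']$ of $\tau\in\mathcal{T}_E$, it follows from \eqref{qE} that
\[
z_E(e)=\omega(x')z_{E,F}(e)+(1-\omega(x'))z_{E,F'}(e)-\big(\omega(x')-\omega(x)\big)\delta(x).
\]
Since $0\le\omega\le1$, the first two terms are controlled by Lemma~\ref{lem:flag}.
For the third, we have $|\omega(x')-\omega(x)|\lesssim h/(\rho(x)+h)$.
This is trivial if $\rho(x)\lesssim h$, and otherwise it follows from
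$|\nabla\omega|\lesssim1/\rho$. By \eqref{holder}, the third term is thus at most a constant times
\[
h\,(\rho(x)+h)^{-1/2}\|\curl u\|\lesssim h\,(\zeta_1+\zeta_2)^{-1/2}\|\curl u\|
\]
for every $\zeta\in\Phi^{-1}(\tau)$. We divide by $h$, square, integrate in $\zeta$ and sum over
$\tau$. The result follows because $(\zeta_1+\zeta_2)^{-1}$ is integrable on the unit cube.
\end{proof}

\subsection{Stability on a subspace of fixed codimension}
Let $K_\circ=\{x\in K:\min_kb_k\ge1/5\}$, which is contained in every $K_E$.
We define $Z_K$ as the space of all $u\in X_K$ such that
\begin{align}
&c_{E,F}(u)=0\quad\text{for all pairs }E\subset F\subset K,\label{c1}\\
&\text{the six functions $q_E$ have the same mean value on }K_\circ.\label{c2}
\end{align}
There are $12$ linear conditions in \eqref{c1} and $5$ in \eqref{c2}, so $Z_K$ has codimension at
most $17$. These conditions are used only in the analysis.

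Let $K_*=\{x\in K:\max_kb_k\le15/16\}$. On this convex set, the two largest barycentric
coordinates are at least $1/4$ and $1/48$, so $\sum_Em_E\ge1/1152$ and
$|\nabla\psi_E|\lesssim1$.

\begin{lemma}\label{lem:p}
For $u\in Z_K$, the function $p$ in \eqref{p} satisfies
\[
\sum_{\tau\subset K_*}h^3|p|_\tau^2\lesssim\|u\|^2,\qquad
\sum_{\tau\subset K_*}h^3|u-\nabla p|_\tau^2\lesssim\|\curl u\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\tau\subset K_*$. Call $E$ active if $\psi_E>0$ at some node of $\tau$. In that case
$\tau\subset K_E$, by (A2) and $1/3-1/32>3/10$.
Each nodal value of $p$ on $\tau$ is a convex combination of values of $q_{E,F}$ with $E$ active.
So the first estimate follows from \eqref{c1} and Lemma~\ref{lem:flag}.

Fix an active edge $E_0$, and let $e=[x,x']$ be an edge of $\tau$. Since $\sum_E\psi_E=1$ at $x$
and $x'$,
\[
(u-\nabla p)(e)=\sum_E\psi_E(x')z_E(e)
-\sum_E\big(\psi_E(x')-\psi_E(x)\big)\big(q_E(x)-q_{E_0}(x)\big),
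\]
where the sums run over the active edges. Hence
\begin{equation}\label{glue}
|u-\nabla p|_\tau\lesssim\sum_E|z_E|_\tau+\sum_E|q_E-q_{E_0}|_\tau .
\end{equation}
For any two edges $E$ and $E'$, the piecewise linear function $q_E-q_{E'}$ is defined on the
convex set $K_E\cap K_{E'}\supset K_\circ$. Its gradient is $z_{E'}-z_E$, and by \eqref{c2} its
mean on $K_\circ$ is zero. The Poincar\'e inequality, \eqref{scaling} and Lemma~\ref{lem:edge} give
\[
\|q_E-q_{E'}\|_{L^2(K_E\cap K_{E'})}\lesssim\|z_E-z_{E'}\|_{L^2(K_E\cap K_{E'})}
\lesssim\|\curl u\| .
\]
We now square \eqref{glue}, multiply by $h^3$ and sum over $\tau$. The first sum on the right is
bounded by Lemma~\ref{lem:edge}, and the second by \eqref{scaling} and the last inequality.
\end{proof}

\begin{lemma}\label{lem:T}
There is a constant $C_0\ge1$, depending only on the constants in (A1), such that for all $K$, $V$
and $u\in Z_K$,
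\[
\|T_Vu\|_{L^2(K)}^2\le C_0\|u\|_{L^2(K)}^2,\qquad
\|\curl T_Vu\|_{L^2(K)}^2\le C_0\|\curl u\|_{L^2(K)}^2 .
\]
In particular, $a_K(T_Vu,T_Vu)\le C_0\,a_K(u,u)$ for any values of $\alpha_K$ and $\beta_K$.
\end{lemma}
\begin{proof}
If $\tau\not\subset K_*$, then by (A2) one barycentric coordinate exceeds $7/8$ on all of $\tau$.
So $\chi_V$ is identically $0$ or $1$ on $\tau$, and there $T_Vu=0$ or $T_Vu=u$.

Let $\tau\subset K_*$. Since $|\nabla\chi_V|\lesssim1$, \eqref{T} gives
\begin{equation}\label{TL2}
|T_Vu|_\tau\lesssim|u|_\tau+|p|_\tau .
\end{equation}
For a continuous function $\chi$ and an edge element function $z$, define $\chi\star z$ by
$(\chi\star z)(e)=\frac12(\chi(x)+\chi(x'))z(e)$. Let $I_h$ denote nodal interpolation and put
$z=u-\nabla p$. Comparing the values on each edge, we find from \eqref{T} that
\[
T_Vu=\nabla I_h(\chi_Vp)+\chi_V\star z .
\]
If $x_0$ is a node of $\tau$, then $\curl z=\curl u$ implies that on $\tau$
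\[
\curl T_Vu=\chi_V(x_0)\curl u+\curl\big((\chi_V-\chi_V(x_0))\star z\big).
\]
As $|(\chi_V-\chi_V(x_0))\star z|_\tau\lesssim h|z|_\tau$, \eqref{scaling} yields
\begin{equation}\label{Tcurl}
\|\curl T_Vu\|_{L^2(\tau)}^2\lesssim\|\curl u\|_{L^2(\tau)}^2+h^3|u-\nabla p|_\tau^2 .
\end{equation}
The lemma follows by summing \eqref{TL2} and \eqref{Tcurl} over the elements and using
\eqref{scaling} and Lemma~\ref{lem:p}.
\end{proof}

\section{Estimates of condition numbers and of the coarse problem}\label{sec:cond}
Let $n(V)$ be the number of coarse elements that contain $V$. Then
$\sum_Vn(V)=4\,\#\mathcal{T}_H$.

\subsection{BDDC and FETI-DP algorithms}
We begin with the number of primal constraints.

\begin{lemma}\label{lem:count}
At most $17\,n(V)$ eigenvalues of \eqref{geig} exceed the constant $C_0$ of Lemma~\ref{lem:T}.
\end{lemma}
\begin{proof}
For $\mu\in\Range(B_V)$, let $v\in W$ be the minimizer in \eqref{psum:min}, with $v_i=0$ for
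$i\notin I(V)$. Let $u_i$ be the minimal energy extension of $v_i$ to $\Omega_i$.
Each coarse element $K$ belongs to exactly one subdomain $\Omega_i$, and we put $u_K=u_i|_K$.
The functions $u_K$ depend linearly on $\mu$, and
$\sum_Ka_K(u_K,u_K)=\langle\widetilde S_V\mu,\mu\rangle$.

The conditions $u_K\in Z_K$ for all $K\ni V$ define a subspace of $\Range(B_V)$ of codimension at
most $17\,n(V)$. Let $\mu$ be in this subspace.
By \eqref{theta}, $T_Vv$ is admissible in \eqref{DV}. Moreover, $T_Vu_i$ is an extension of
$T_Vv_i$ that vanishes on the coarse elements not containing $V$. Lemma~\ref{lem:T} therefore
gives
\[
|D_V\mu|_S^2\le|T_Vv|_S^2\le\sum_{K\ni V}a_K(T_Vu_K,T_Vu_K)
\le C_0\langle\widetilde S_V\mu,\mu\rangle .
\]
The assertion follows from the min-max principle.
\end{proof}

\begin{lemma}\label{lem:PD}
For all $w\in\widetilde W$, we have $|P_Dw|_S^2\le N_V^2\lambda_{TOL}|w|_S^2$.
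\end{lemma}
\begin{proof}
We have $P_Dw=\sum_VD_VB_Vw$. The term for $V$ vanishes in the subdomains $i\notin I(V)$, and
each index $i$ belongs to at most $N_V$ of the sets $I(V)$. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:local},
\begin{align*}
|P_Dw|_S^2&\le N_V\sum_V|D_VB_Vw|_S^2\\
&\le N_V\lambda_{TOL}\sum_V\sum_{i\in I(V)}\langle S^{(i)}w_i,w_i\rangle
\le N_V^2\lambda_{TOL}|w|_S^2 .\qedhere
\end{align*}
\end{proof}

Lemmas~\ref{lem:abstract}, \ref{lem:count} and \ref{lem:PD} together give the main result.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3). The BDDC and FETI-DP algorithms with the scalings \eqref{DV} and the primal
constraints \eqref{constraints} satisfy
\[
\kappa(M_{BDDC}^{-1}\widehat S)\le N_V^2\lambda_{TOL},\qquad
\kappa(M_{FETI}^{-1}F_{DP})\le N_V^2\lambda_{TOL}.
\]
If $\lambda_{TOL}\ge C_0$, the number of primal constraints is at most $68\,\#\mathcal{T}_H$.
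The constant $C_0$ depends only on the shape regularity and quasi-uniformity constants in (A1).
In particular, it is independent of all the values $\alpha_K$ and $\beta_K$, of the mesh sizes,
and of the number of subdomains.
\end{theorem}

It is not necessary to know $C_0$. If the first $17\,n(V)$ eigenvectors are selected at each
vertex, or all of them if there are fewer, then Lemma~\ref{lem:local} holds with $C_0$ in place of
$\lambda_{TOL}$. Both condition numbers are then at most $N_V^2C_0$.

\subsection{An overlapping Schwarz algorithm}
The operators $T_V$ can also replace the partition of unity in the spectral coarse spaces of
\cite{EGLW,GenEO}. Let $\Omega_V$ be the union of the coarse elements that contain $V$, and let
$a_V=\sum_{K\ni V}a_K$. The local space $X_V^0$ consists of all $v\in\widehat X$ with $v(e)=0$
whenever $V\notin\sigma(e)$. By Lemma~\ref{lem:alg}, $T_Vv$ belongs to $X_V^0$ and depends only on
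$v|_{\Omega_V}$. On the restriction of $\widehat X$ to $\Omega_V$ we solve
\begin{equation}\label{geig2}
a(T_Vv,T_Vv')=\lambda\,a_V(v,v')\qquad\text{for all }v'.
\end{equation}
The coarse space $X_0$ is spanned by the functions $T_Vv$, where $V$ runs over the coarse vertices
and $v$ over the eigenvectors with $\lambda>\lambda_{TOL}$.
Let $P_{ad}$ be the sum of the $a$-orthogonal projections onto $X_0$ and the spaces $X_V^0$.

\begin{theorem}
Under (A1)--(A3), $\kappa(P_{ad})\le10+180\,\lambda_{TOL}$. If $\lambda_{TOL}\ge C_0$, then
$\dim X_0\le68\,\#\mathcal{T}_H$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:T} and the min-max principle, at most $17\,n(V)$ eigenvalues of \eqref{geig2}
exceed $C_0$. This gives the bound on the dimension.

For the condition number we follow \cite{GenEO}. Each coarse element lies in four of the sets
$\Omega_V$, so $\lambda_{\max}(P_{ad})\le5$.
Let $\pi_V$ be the $a_V$-orthogonal projection onto the span of the selected eigenvectors.
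For $u\in\widehat X$, put $u_V=T_V(u-\pi_Vu)$ and $u_0=u-\sum_Vu_V$.
Then $u_0=\sum_VT_V\pi_Vu\in X_0$, and
\begin{gather*}
\sum_Va(u_V,u_V)\le\lambda_{TOL}\sum_Va_V(u,u)=4\lambda_{TOL}\,a(u,u),\\
a(u_0,u_0)\le2a(u,u)+8\sum_Va(u_V,u_V).
\end{gather*}
The energies of the components thus add up to at most $(2+36\lambda_{TOL})\,a(u,u)$.
By the stable decomposition lemma \cite[Chapter 2]{TW}, the reciprocal of this constant is a lower
bound for $\lambda_{\min}(P_{ad})$.
\end{proof}

We close with two remarks on the assumptions.
If (A2) fails for some $K$, then $\dim X_K\lesssim1$ and Lemma~\ref{lem:T} holds trivially with
$Z_K=\{0\}$. Both theorems therefore remain true without (A2), with $68$ replaced by a constant
that depends only on (A1).
If $\alpha$ and $\beta$ vary inside the coarse elements, the condition number bounds are
unchanged. If each of them varies by at most a factor $R$ inside each $K$, the bounds on the
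coarse problem hold with $RC_0$ in place of $C_0$.

\section{Conclusion}
We have shown that the three-dimensional $H(\curl)$ problem with arbitrary jumps in both
coefficients admits BDDC, FETI-DP and overlapping Schwarz preconditioners whose condition numbers
and numbers of coarse unknowns per subdomain are bounded simultaneously.
The condition numbers are controlled by generalized eigenvalue problems, formed for BDDC and
FETI-DP with the parallel sum of the subdomains around a vertex. The number of selected
eigenvectors is controlled by a partition of unity that does not depend on the coefficients.
The analysis covers lowest order elements on meshes that are quasi-uniform in each coarse element.
It leaves open the case of locally refined meshes, and the question whether scalings that act
separately on faces and edges can achieve comparable bounds.

\end{document}
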